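# Local covering and packing on graph classes of bounded expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on graph classes of bounded expansion, every covering problem with constraints of radius $r$ has a deterministic constant factor approximation in $4r+1$ rounds of the LOCAL model. The weights, the degrees and the monotone constraints are arbitrary. This extends a result of Heydt et al. for dominating sets to all local covering problems. It also lets us settle a question of Amiri et al. on computing sparse neighborhood covers in constant time: bounded overlap needs $\Omega(\log n)$ rounds even on trees, while bounded average overlap can be achieved in constant time. Finally, we approximate all local packing problems, and we characterize the classes of bounded expansion on which all local covering and packing problems have constant-round randomized approximation schemes.

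**Keywords:** Covering and packing, distributed LOCAL algorithms, bounded expansion, neighborhood covers.

## 1. Introduction

A covering problem asks for a cheapest set of items that meets a collection of requirements, where additional items never hurt. In a packing problem we seek a most valuable set, and removing items never hurts. We study problems in which the items belong to the vertices of a network and each requirement concerns a ball of bounded radius. Examples include domination with weights and demands, hitting or packing copies of a connected graph, and covering and packing integer programs with local constraints.

In the LOCAL model [24], the vertices communicate with their neighbors in synchronous rounds, and we count only the rounds. On general graphs, covering and packing integer programs have $(1\pm\varepsilon)$-approximations in a polylogarithmic number of rounds [6, 15, 27]. Kuhn et al. [21] proved that a constant factor requires $\Omega(\sqrt{\log n/\log\log n})$ rounds, already for vertex cover.

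Sparse networks allow faster algorithms. Lenzen et al. [22] approximated dominating sets of planar graphs in constant time. Czygrinow et al. [9] extended this to classes excluding a topological minor, and Heydt et al. [18] to classes of bounded expansion. Recent work has improved the approximation factors [2, 26, 28], reaching the optimal factor $7$ on planar graphs [3]. For distance-$r$ domination, constant-round algorithms were given for bounded expansion and high girth [4] and for $K_{2,t}$-minor-free graphs [10]. The latter paper also gives an approximation scheme and asks for an extension to $K_t$-minor-free graphs.

Two recent papers treat families of problems. Amiri, Siebertz and Wawrzyniak [3] consider classes excluding a minor, bounded integer costs, and demands that each need one candidate from their closed neighborhood. They obtain constant factors in constant time and approximation schemes in $O(\log^* n)$ rounds, all with short messages. Bonamy et al. [5] allow more general problems, but their theorems transfer a given algorithm from one graph class to another. This leaves open whether constant-time approximation on sparse classes depends on the special form of domination constraints.

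The standard tool for arbitrary local constraints is a *sparse neighborhood cover*. This is a family of sets of bounded radius such that every $r$-ball lies in some set and every vertex lies in boundedly many. Solving a covering problem optimally in each set gives a constant factor approximation. Amiri, Ossona de Mendez, Rabinovich and Siebertz [1] computed such covers in $O(\log n)$ rounds on classes of bounded expansion. They asked whether constant time is possible, and noted that this is open even on planar graphs.

## 2. Our contribution

We first show that the form of the constraints plays no role. Local instances are defined in Section 3. We write $\operatorname{wcol}_{2r}$ for the weak $2r$-coloring number, which is bounded on every class of bounded expansion.

**Theorem 2.1.** *Let $r,c\ge1$ and $h=1+\binom{(r+2)c}{c}$. There is a deterministic LOCAL algorithm that, in $4r+1$ rounds, computes a $c^h$-approximation for every $r$-local covering instance on every graph $G$ with $\operatorname{wcol}_{2r}(G)\le c$.*

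Second, we answer the question of [1]. The answer is negative for the maximum overlap and positive for the average overlap.

**Theorem 2.2.**

1. *Let $G,r,c,h$ be as in Theorem 2.1, and let $y$ be nonnegative vertex weights. In $4r+1$ rounds one can deterministically compute an $r$-neighborhood cover $\mathcal X$ of radius at most $2r$ with $\sum_{X\in\mathcal X}y(X)\le c^h\,y(V(G))$.*
2. *For fixed $R,k\ge1$, computing a $1$-neighborhood cover of radius at most $R$ and overlap at most $k$ requires $\Omega(\log n)$ rounds on trees. This also holds for randomized algorithms with failure probability at most $1/n$.*

Third, we treat packing problems and approximation schemes. Our randomized approximation algorithms always return feasible solutions, and their guarantees hold in expectation.

**Theorem 2.3.** *On every class of bounded expansion and for every $r$, all $r$-local packing instances have a constant factor approximation. It can be computed deterministically in $O(\log^* n)$ rounds, or with randomization in $O(1)$ rounds.*

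The next theorem uses the *metric sparsification property* of Chen et al. [7]. Informally, after discarding a small fraction of any vertex weight, the rest splits into distant sets of bounded diameter.

**Theorem 2.4.** *Let $\mathscr C$ be a class of bounded expansion.*

1. *If $\mathscr C$ has the metric sparsification property, then for all $r$ and $\varepsilon>0$, all $r$-local covering and packing instances on $\mathscr C$ have a $(1\pm\varepsilon)$-approximation. It can be computed deterministically in $O(\log^* n)$ rounds, or with randomization in $O(1)$ rounds.*
2. *Otherwise, for some $r$ and $\varepsilon>0$, no constant-round randomized algorithm computes a $(1-\varepsilon)$-approximation for all $r$-local packing instances on $\mathscr C$.*

*Every class with subexponential weak coloring numbers has this property. In particular, so does every class excluding a minor.*

The bound $O(\log^* n)$ in Theorems 2.3 and 2.4 is optimal already on cycles [8, 23]. Theorem 2.4 also answers the question of [10] mentioned above. Our constants are large, and for ordinary domination the specialized algorithms give much better factors. Table 1 compares the scope of the results.

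| Problems | Graph classes | Factor | Deterministic rounds | Source |
|---|---|---|---|---|
| Dominating set | bounded expansion | $O(1)$ | $O(1)$ | [18] |
| All local covering | bounded expansion | $O(1)$ | $O(\log n)$ | via covers of [1] |
| All local covering | bounded expansion | $O(1)$ | $4r+1$ | Theorem 2.1 |
| Radius-one set cover, bounded costs | excluded minor | $1+\varepsilon$ | $O(\log^* n)$ | [3] |
| All local covering and packing | excluded minor, and more | $1\pm\varepsilon$ | $O(\log^* n)$ | Theorem 2.4 |

*Table 1: Previous and new results.*

Our starting point is the *domination sequences* of Heydt et al. [18], which build on the pseudo-covers of [9]. There, each vertex has a bounded list of candidates. Following candidates shrinks a common neighborhood, and sparsity stops this process after boundedly many steps. Hence only boundedly many choices are charged to each vertex. For general constraints there are no dominators to serve as candidates, so we apply this idea to *groups of constraints*.

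The algorithm has three phases. The first computes the intersections of $r$-balls, which we call *cells*. In the second, a cell names a few *exit* vertices and takes responsibility for the constraints in it that see no exit. It chooses the exits so that this is as cheap as possible. A cell stays passive if the exits of a larger cell already serve it. This rule forces every active cell to lie on a short sequence of bounded branching, which bounds the total cost. The third phase solves the resulting groups of constraints separately.

## 3. Preliminaries

Graphs are finite and simple, and $V=V(G)$. We write $N_\rho[S]$ for the set of vertices at distance at most $\rho$ from $S$. Distances and diameters of vertex sets are measured in $G$. All weights are nonnegative rationals, and $y(S)=\sum_{v\in S}y(v)$.

Vertices have unique $O(\log n)$-bit identifiers. Messages and local computation are unrestricted, so in $t+1$ rounds a vertex $v$ can learn $G[N_t[v]]$ with all its inputs. Algorithms may depend on the graph class, on $r$ and on $\varepsilon$. Ties are broken lexicographically. An algorithm *computes* a family of sets if every vertex learns the members that contain it.

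An *$r$-neighborhood cover* is a family of vertex sets such that each ball $N_r[v]$ lies in some member. Its *radius* is the largest radius of a subgraph induced by a member. Its *overlap* is the largest number of members containing one vertex.

**Local instances.** Every vertex $u$ owns a finite set $I_u$ of items with weights $w$. These sets are disjoint, and $I(S)=\bigcup_{u\in S}I_u$. In an *$r$-local instance*, every vertex $v$ also holds a nonempty family $\mathcal F_v$ of subsets of $I(N_r[v])$. A set $X$ of items *satisfies* $v$ if $X\cap I(N_r[v])\in\mathcal F_v$. It is *feasible* if it satisfies every vertex.

- In a *covering* instance, each $\mathcal F_v$ is closed under supersets within $I(N_r[v])$, and we minimize $w(X)$.
- In a *packing* instance, each $\mathcal F_v$ is closed under subsets, and we maximize $w(X)$.

Each vertex $u$ must output $X\cap I_u$. We write $X^*$ for an optimal solution and $\mathrm{OPT}=w(X^*)$.

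**Weak coloring numbers.** Fix a linear order on $V$. A vertex $m$ is *weakly $\rho$-reachable* from $u$ if $m$ is the smallest vertex of some $u$–$m$ walk of length at most $\rho$. Let $\operatorname{WReach}_\rho[u]$ be the set of these vertices, which includes $u$. The number $\operatorname{wcol}_\rho(G)$ is the minimum of $\max_u|\operatorname{WReach}_\rho[u]|$ over all orders.

Bounded expansion was introduced in [25]. By a theorem of Zhu [29], a class $\mathscr C$ has bounded expansion if and only if $\operatorname{wcol}_\rho(\mathscr C)=\sup_{G\in\mathscr C}\operatorname{wcol}_\rho(G)$ is finite for all $\rho$. We use only this characterization. Define
$$\operatorname{Sh}_\rho(m)=\{u: m\in\operatorname{WReach}_\rho[u]\},\qquad V_\rho(m)=\{v: m=\min N_\rho[v]\}.$$
We call $\operatorname{Sh}_\rho(m)$ the *shadow* of $m$. The nonempty sets $V_\rho(m)$ partition $V$. The following observation underlies the covers of Grohe et al. [16].

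**Lemma 3.1.** *We have $N_\rho[V_\rho(m)]\subseteq\operatorname{Sh}_{2\rho}(m)\subseteq N_{2\rho}[m]$.*

*Proof.* Let $m=\min N_\rho[v]$. Every $u\in N_\rho[v]$ is joined to $m$ through $v$ by a walk of length at most $2\rho$ inside $N_\rho[v]$. The second inclusion is immediate. ∎

We use two further results.

**Lemma 3.2** (Frankl [14]). *Let $A_1,\dots,A_k$ be sets of size at most $a$, and let $B_1,\dots,B_k$ be sets of size at most $b$. If $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for all $i<j$, then $k\le\binom{a+b}{a}$.*

**Lemma 3.3** (Kawarabayashi and Schwartzman [20]). *Fix $\delta\in(0,1/e)$. In a graph with positive edge weights, one can deterministically compute in $O(\log^* n)$ rounds a vertex coloring with $O(\delta^{-2})$ colors such that, at each vertex, the monochromatic edges carry at most a $\delta$-fraction of the incident weight.*

Our main algorithm sees an instance only through a cost function.

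**Definition 3.1.** An *$r$-local cost function* assigns to each $S\subseteq V$ a value $\tau(S)\ge0$ that can be computed from $S$, the graph $G[N_r[S]]$ and its inputs. We require $\tau(S)\le\tau(S')$ whenever $S\subseteq S'$. A vertex weighting $\mu$ *bounds* $\tau$ if $\tau(S)\le\mu(N_r[S])$ for all $S$.

> For Sections 4 and 5 we fix
> - a graph $G$ with $\operatorname{wcol}_{2r}(G)\le c$, and $h=1+\binom{(r+2)c}{c}$,
> - an $r$-local cost function $\tau$,
> - an order witnessing $\operatorname{wcol}_{2r}(G)\le c$, and a weighting $\mu$ that bounds $\tau$.
>
> The algorithm knows neither the order nor $\mu$.

## 4. Phase 1: Cells

**Definition 4.1.** A *cell* is a nonempty set of the form $W=\bigcap_{u\in U}N_r[u]$ with $U\neq\emptyset$. Its *core* is
$$K(W)=\{u: W\subseteq N_r[u]\}.$$

Thus $K(W)$ consists of the vertices seen by all constraints in $W$. The core is nonempty, and $W=\bigcap_{u\in K(W)}N_r[u]$.

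> **Phase 1.** Every vertex $v$ learns $G[N_{3r}[v]]$ with its inputs, and lists the cells that contain $v$.

In [18], an excluded biclique limits the length of a domination sequence. Balls of larger radius can form large bicliques, so we bound chains of cells instead. That such a bound exists follows from the semi-ladder bounds of Fabiański et al. [13]. We give a short proof with an explicit constant.

**Lemma 4.1.** *Every chain $W_1\supsetneq\dots\supsetneq W_k$ of cells has $k\le h$.*

*Proof.* For $i<k$, choose $v_i\in W_i\setminus W_{i+1}$ and $u_i\in K(W_{i+1})$ with $v_i\notin N_r[u_i]$. For $i<j<k$ we have $v_j\in W_{i+1}\subseteq N_r[u_i]$. Put
$$A_i=\{(m,\operatorname{dist}(u_i,m)): m\in\operatorname{WReach}_r[u_i]\},$$
$$B_j=\{(m,d): m\in\operatorname{WReach}_r[v_j],\ d\in\mathbb Z,\ 0\le d\le r-\operatorname{dist}(m,v_j)\}.$$
If $A_i$ meets $B_j$, then $\operatorname{dist}(u_i,v_j)\le r$ by the triangle inequality. Conversely, if this distance is at most $r$, then the smallest vertex of a shortest $u_i$–$v_j$ path gives a common element. Hence $A_i\cap B_i=\emptyset$, and $A_i\cap B_j\neq\emptyset$ for $i<j$. As $|A_i|\le c$ and $|B_j|\le(r+1)c$, Lemma 3.2 gives $k-1\le\binom{(r+2)c}{c}$. ∎

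## 5. Phase 2: Selecting clusters – exit sets and sequences of cells

### 5.1 Exit sets

We classify the cells by induction, from larger to smaller.

> **Phase 2.** A cell $W$ is *passive* if some active cell $W'\supsetneq W$ satisfies $\operatorname{ex}(W')\cap K(W)=\emptyset$.
>
> Otherwise $W$ is *active*. Its *exit set* $\operatorname{ex}(W)$ is a set $S$ that minimizes $\tau(W\setminus N_r[S])$ subject to
> $$S\subseteq N_r[W]\setminus K(W),\qquad |S|\le c-1.$$
> Its *cluster* is $Q(W)=W\setminus N_r[\operatorname{ex}(W)]$.

For every cell $W$ we can now fix an active cell $W^+\supseteq W$ with
$$\operatorname{ex}(W^+)\cap K(W)=\emptyset. \tag{1}$$
If $W$ is active, we take $W^+=W$. If it is passive, we take a cell that witnesses this.

**Lemma 5.1.** *Every vertex belongs to a cluster.*

*Proof.* Given $v$, let $W=\bigcap_{u\in N_r[v]}N_r[u]$. This is a cell containing $v$, and $N_r[v]\subseteq K(W)$. By (1), the set $\operatorname{ex}(W^+)$ avoids $N_r[v]$. Hence $v\in Q(W^+)$. ∎

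Next we bound the cost of one cluster. The order provides one admissible exit set, and the algorithm does at least as well.

**Lemma 5.2.** *Every active cell $W$ satisfies*
$$\tau(Q(W))\le\sum_{m\in K(W)}\mu(\operatorname{Sh}_{2r}(m)).$$

*Proof.* Fix $z\in K(W)$ and let
$$S=(\operatorname{WReach}_{2r}[z]\cap N_r[W])\setminus K(W).$$
Since $z\in\operatorname{WReach}_{2r}[z]\cap K(W)$, we have $|S|\le c-1$. So $S$ is an admissible exit set.

Let $v\in W\setminus N_r[S]$ and $m=\min N_r[v]$. By Lemma 3.1, $N_r[v]\subseteq\operatorname{Sh}_{2r}(m)$. As $z\in N_r[v]$, we get $m\in\operatorname{WReach}_{2r}[z]$. Moreover $m\in N_r[W]$, and $m\notin S$ because $v\notin N_r[S]$. Therefore $m\in K(W)$. This shows
$$N_r[W\setminus N_r[S]]\subseteq\bigcup_{m\in K(W)}\operatorname{Sh}_{2r}(m).$$
The claim follows, since $\tau(Q(W))\le\tau(W\setminus N_r[S])$ and $\mu$ bounds $\tau$. ∎

### 5.2 Sequences of cells

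It remains to show that no shadow is charged too often. This is where the analogue of domination sequences enters.

**Definition 5.1.** An *exit sequence* of a vertex $u$ is a sequence $W_1,\dots,W_k$ of cells with $W_1=N_r[u]$ such that, for every $i<k$,
$$W_{i+1}=W_i\cap N_r[s]\quad\text{for some }s\in\operatorname{ex}(W_i^+).$$

**Lemma 5.3.** *Every vertex $u$ lies in the core of at most $c^{h-1}$ active cells.*

*Proof.* By (1), each step of an exit sequence uses a vertex $s\notin K(W_i)$. The sequence therefore decreases strictly, and it has length at most $h$ by Lemma 4.1. Each step has at most $c-1$ choices. So $u$ has at most $\sum_{j=0}^{h-1}(c-1)^j\le c^{h-1}$ exit sequences.

Let $W$ be active with $u\in K(W)$. We show that $W$ ends an exit sequence of $u$. Since $W\subseteq N_r[u]$, we can take a longest exit sequence $W_1,\dots,W_k$ of $u$ with $W\subseteq W_k$.

Suppose $W\ne W_k$. Then $W_k^+$ is an active cell that properly contains $W$. As $W$ is not passive, there is some $s\in\operatorname{ex}(W_k^+)\cap K(W)$. Now $W_k\cap N_r[s]$ is a cell that contains $W$ and extends the sequence, a contradiction. ∎

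### 5.3 Conclusion of the clustering

**Theorem 5.1.** *In $3r+1$ rounds one can deterministically compute a family $\mathcal Q$ of nonempty sets with union $V$, each contained in an $r$-ball, such that*
$$\sum_{Q\in\mathcal Q}\tau(Q)\le c^h\,\mu(V)$$
*for every $\mu$ that bounds $\tau$. With $2r$ further rounds we may assume that $\mathcal Q$ is a partition.*

*Proof.* Let $\mathcal Q$ consist of the nonempty clusters. They cover $V$ by Lemma 5.1, and each lies in a cell and hence in an $r$-ball. Every vertex lies in at most $c$ shadows $\operatorname{Sh}_{2r}(m)$, so Lemmas 5.2 and 5.3 give
$$\sum_{Q\in\mathcal Q}\tau(Q)\le c^{h-1}\sum_{m\in V}\mu(\operatorname{Sh}_{2r}(m))\le c^h\mu(V).$$

We check that Phase 2 needs no further communication. Every cell $W$ containing $v$ is an intersection of balls centered in $N_r[v]$. Hence $W\subseteq N_{2r}[v]$, $K(W)\subseteq N_r[v]$ and $N_r[W]\subseteq N_{3r}[v]$. The status and exit set of $W$ depend only on $G[N_r[W]]$ with its inputs, on $K(W)$, and on the decisions for larger cells. Those cells also contain $v$. Thus $v$ can carry out the entire induction for the cells containing it, and all vertices of a cell obtain the same result.

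To obtain a partition, keep each vertex only in the first cluster that contains it, and announce this choice to distance $2r$. No cost increases. ∎

## 6. Phase 3: Solving the clusters

### 6.1 Covering problems and neighborhood covers

For a covering instance, let $\tau(S)$ be the minimum weight of a subset of $I(N_r[S])$ that satisfies all vertices of $S$. This is an $r$-local cost function.

> **Phase 3.** For each cluster $Q$, choose a set $X_Q\subseteq I(N_r[Q])$ of weight $\tau(Q)$ that satisfies all vertices of $Q$. Return $\bigcup_Q X_Q$.

*Proof of Theorem 2.1.* The output is feasible, because every vertex lies in a cluster and the constraints are closed under supersets. The set $X^*\cap I(N_r[S])$ satisfies all vertices of $S$. Hence $\mu(u)=w(X^*\cap I_u)$ bounds $\tau$, and $\mu(V)=\mathrm{OPT}$. By Theorem 5.1, the output has weight at most $c^h\,\mathrm{OPT}$.

After $3r+1$ rounds every vertex of $Q$ can compute $X_Q$. Another $r$ rounds inform the owners of its items. ∎

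*Proof of Theorem 2.2(1).* Apply Theorem 5.1 to $\tau(S)=y(N_r[S])$, which is bounded by $y$. In $r$ more rounds we obtain $\mathcal X=\{N_r[Q]:Q\in\mathcal Q\}$. This is an $r$-neighborhood cover of the required weight.

If $Q\subseteq N_r[z]$, then $z\in N_r[v]$ for every $v\in Q$. Each vertex of such a ball $N_r[v]$ is joined to $z$ inside that ball by a walk of length at most $2r$. So $G[N_r[Q]]$ has radius at most $2r$. ∎

### 6.2 Limitations of the method

The average in Theorem 2.2(1) cannot be replaced by a maximum. We use Linial's comparison between trees and graphs of high girth [24]. By Erdős and Sachs [12], for all $\Delta,g\ge3$ there is a $\Delta$-regular graph of girth at least $g$ with at most $4\Delta^g$ vertices.

*Proof of Theorem 2.2(2).* Suppose an algorithm uses $T$ rounds on $n$-vertex trees. Put $\Delta=2k+1$, $t=T+2R+1$ and $g=2t+2$. Assume for a contradiction that $4\Delta^g<n$. Take a graph $H$ as above, assign distinct identifiers, and run the algorithm on $H$ with size parameter $n$.

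Call the output *correct at $v$* if the following hold:

- $v$ lists at most $k$ sets, each containing $v$ and contained in $N_{2R}[v]$;
- each of these sets is listed by all its vertices;
- one of these sets contains $N_1[v]$.

The graph $H[N_t[v]]$ is a tree. Extend it to an $n$-vertex tree by attaching a path at a vertex at distance $t$ from $v$. The vertices of $N_{2R}[v]$ have the same $T$-round views in this tree as in $H$. So the output is incorrect at $v$ with probability at most $1/n$. Since $|V(H)|<n$, some execution is correct everywhere.

In that execution, each listed set induces a forest, and every edge lies inside a listed set. Counting edges gives
$$\tfrac{\Delta}{2}|V(H)|=|E(H)|\le\sum_X|X|\le k|V(H)|,$$
which is impossible. Hence $n\le4\Delta^{2T+4R+4}$, and $T=\Omega(\log n)$. ∎

Bounded expansion cannot be weakened to bounded degeneracy in Theorem 2.1. Dory et al. [11] proved that dominating set has no constant factor approximation in constant time on graphs of arboricity $2$.

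## 7. Alternative Phase 3: Packing problems

For a packing instance, let $\tau(S)$ be the maximum weight of a feasible subset of $I(S)$. Only vertices of $N_r[S]$ can reject such a subset, so $\tau$ is an $r$-local cost function. The optimal solution no longer provides a weighting that bounds $\tau$, and we construct one from an order.

**Lemma 7.1.** *Some weighting $\mu$ with $\mu(V)\le\operatorname{wcol}_{4r}(G)\cdot\mathrm{OPT}$ bounds $\tau$.*

*Proof.* Take an order witnessing $\operatorname{wcol}_{4r}(G)$, and put $\mu(m)=\tau(V_r(m))$. A feasible subset of $I(S)$ splits into feasible subsets of the sets $I(V_r(m))$ with $m\in N_r[S]$. Hence $\mu$ bounds $\tau$.

Say that distinct vertices $m,m'$ *conflict* if some ball $N_r[v]$ contains vertices $u\in V_r(m)$ and $u'\in V_r(m')$. Shortest paths then form a walk $m,\dots,u,\dots,v,\dots,u',\dots,m'$ of length at most $4r$ inside $N_r[u]\cup N_r[u']$. Its smallest vertex is $\min\{m,m'\}$. So the smaller of two conflicting vertices is weakly $4r$-reachable from the larger. Greedy coloring along the order therefore colors the conflict graph properly with $\operatorname{wcol}_{4r}(G)$ colors.

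Within one color, the union of optimal solutions for the sets $V_r(m)$ is feasible, since no constraint sees two of them. Each color thus has $\mu$-weight at most $\mathrm{OPT}$. ∎

Solutions of different clusters may now be incompatible. We separate them by random selection, derandomized as in [20].

**Lemma 7.2.** *Fix $D,\rho,M$. Suppose we have computed a partition of a set $Z_0\subseteq V$ into groups of diameter at most $D$, and each vertex of $Z_0$ is within distance $\rho$ of at most $M$ groups. Given weights $y$, we can compute $Z\subseteq Z_0$ with $y(Z)\ge y(Z_0)/(8M)$ such that vertices of $Z$ from different groups have distance greater than $\rho$. This takes $O(\log^* n)$ rounds deterministically, or $O(1)$ rounds with the guarantee in expectation.*

*Proof.* Let $P(v)$ be the group of $v$, and let $\mathcal N(v)$ be the set of other groups within distance $\rho$ of $v$. We choose $x_P\in\{0,1\}$ for every group. We keep $v$ in $Z$ if $x_{P(v)}=1$ and $x_P=0$ for all $P\in\mathcal N(v)$. This ensures the distance condition. For every $Z_1\subseteq Z_0$,
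$$y(Z)\ge\Phi(x):=\sum_{v\in Z_1}y(v)\,x_{P(v)}\Bigl(1-\sum_{P\in\mathcal N(v)}x_P\Bigr).$$
The polynomial $\Phi$ is multilinear. When all variables equal $1/(2M)$, its value is at least $y(Z_1)/(4M)$. Independent random choices with this probability, and $Z_1=Z_0$, prove the randomized claim.

For the deterministic claim, form a graph on the groups. For each $v$ and each $P\in\mathcal N(v)$, add $y(v)$ to the weight of the edge between $P(v)$ and $P$, omitting edges of weight zero. The total weight is at most $My(Z_0)$. One round in this graph can be simulated in $O(D+\rho)$ rounds of $G$.

Apply Lemma 3.3 with $\delta=1/(4M)$. Let $Z_1$ contain the vertices $v$ for which no group of $\mathcal N(v)$ has the color of $P(v)$. The monochromatic edges weigh at most $y(Z_0)/4$, so $y(Z_1)\ge y(Z_0)/2$.

Now $\Phi$ is affine in the variables of any one color jointly. Start with all variables equal to $1/(2M)$ and process the $O(M^2)$ colors in turn. Each group of the current color sets its variable to $1$ if its current coefficient is positive, and to $0$ otherwise. This never decreases $\Phi$. ∎

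*Proof of Theorem 2.3.* By Theorem 5.1 and Lemma 7.1, we compute a partition $\mathcal Q$ with $\sum_Q\tau(Q)\le C_1\mathrm{OPT}$ for a constant $C_1$. Let $z_Q$ be the vertex of $Q$ with least identifier, so that $Q\subseteq N_{2r}[z_Q]$. Put $y(z_Q)=\tau(Q)$, and $y=0$ elsewhere.

Apply Theorem 5.1 again, with radius $6r$ and cost function $S\mapsto y(N_{6r}[S])$. This gives a partition $\mathcal P$ with
$$\sum_{P\in\mathcal P}y(N_{6r}[P])\le C_2\,y(V)$$
for a constant $C_2$. Let $M=\lceil2C_1C_2\rceil$. Discard every cluster $Q$ for which $z_Q$ is within distance $6r$ of more than $M$ members of $\mathcal P$. The discarded clusters have total cost at most $C_2y(V)/M\le\mathrm{OPT}/2$. Since $w(X^*\cap I(Q))\le\tau(Q)$, the remaining clusters own at least half the weight of $X^*$.

For each $P\in\mathcal P$, merge the remaining clusters with $z_Q\in P$ into a group. The groups have diameter at most $16r$. If vertices of $Q$ and $Q'$ are within distance $2r$, then $\operatorname{dist}(z_Q,z_{Q'})\le6r$. Hence each vertex of a group is within distance $2r$ of at most $M$ groups.

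Each group chooses a heaviest feasible set of its own items. These sets weigh at least $\mathrm{OPT}/2$ in total. Give each vertex the weight of its chosen items, apply Lemma 7.2 with $\rho=2r$, and return the chosen items owned by $Z$. Every $r$-ball meets $Z$ in at most one group, so the result is feasible. Its weight is at least $\mathrm{OPT}/(16M)$. ∎

## 8. Approximation schemes

**Definition 8.1.** A set $Z\subseteq V$ is *$(\rho,D)$-scattered* if it has a partition into *parts* of diameter at most $D$ at pairwise distance greater than $\rho$. A class $\mathscr C$ has the *metric sparsification property* if for all $\rho\ge1$ and $\varepsilon>0$ there is a $D$ such that every $G\in\mathscr C$, with any vertex weights $y$, has a $(\rho,D)$-scattered set $Z$ with $y(Z)\ge(1-\varepsilon)y(V)$.

This is the notion of [7], with constant arbitrarily close to $1$ and uniformly over the class. Throughout this section we assume $0<\varepsilon<1$.

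### 8.1 Computing scattered sets

Definition 8.1 asserts only existence. Our packing algorithm turns it into a local construction.

**Lemma 8.1.** *Let $\mathscr C$ have bounded expansion and the metric sparsification property. For all $\rho,\varepsilon$ there is a $D$ such that, given $G\in\mathscr C$ and $y$, we can compute a $(\rho,D)$-scattered set $Z$ and its parts with $y(Z)\ge(1-\varepsilon)y(V)$. This takes $O(\log^* n)$ rounds deterministically, or $O(1)$ rounds with the guarantee in expectation.*

*Proof.* Put $\eta=\varepsilon/2$, and take $D$ from Definition 8.1 for the parameters $2\rho$ and $\eta/4$. We maintain a set $U$ of undecided vertices, initially $V$. Call a nonempty set $S\subseteq U$ *thin* if it has diameter at most $D$ and
$$y\bigl((N_\rho[S]\setminus S)\cap U\bigr)\le\eta\,y(S).$$

Consider the following packing instance. Its items are the thin sets $S$, each of weight $y(S)$ and owned by its vertex of least identifier. The constraint of $v$ allows at most one chosen set $S$ with $v\in N_\rho[S]$. This instance is $(D+\rho)$-local and can be constructed in $O(D+\rho)$ rounds.

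We claim that its optimum is at least $y(U)/2$. Apply Definition 8.1 to the restriction of $y$ to $U$. We get a $(2\rho,D)$-scattered set $Z'\subseteq U$ with $y(U\setminus Z')\le\eta\,y(U)/4$. For its parts $S$, the sets $N_\rho[S]$ are pairwise disjoint, and each $N_\rho[S]\setminus S$ avoids $Z'$. The parts that are not thin therefore weigh at most $y(U\setminus Z')/\eta\le y(U)/4$. The thin parts form a feasible solution of weight at least $y(U)/2$.

Theorem 2.3 thus finds a solution of weight at least $\delta y(U)$ for a constant $\delta>0$. We add each chosen set $S$ to $Z$ as a part and remove $N_\rho[S]$ from $U$. All parts chosen in this way have pairwise distance greater than $\rho$.

After $\lceil\delta^{-1}\ln(1/\eta)\rceil$ repetitions, $y(U)\le\eta\,y(V)$. By thinness, the removed vertices outside $Z$ weigh at most $\eta\,y(Z)$. Hence $y(Z)\ge(1-2\eta)y(V)$. In the randomized case, each repetition decreases $y(U)$ by the stated factor in conditional expectation, and the same calculation applies. ∎

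We now solve the parts optimally, following the scheme of Czygrinow et al. [8]. The cluster costs supply the weights that this scheme needs.

*Proof of Theorem 2.4(1).* Let $\tau$ be the cost function of Section 6 or Section 7. In either case we compute a partition $\mathcal Q$ with $\sum_Q\tau(Q)\le C\cdot\mathrm{OPT}$ for a constant $C\ge1$. Define $z_Q$ and $y$ as in the proof of Theorem 2.3. Lemma 8.1, with parameters $6r$ and $\varepsilon/C$, gives a set $Z$ with
$$\sum_{Q:\,z_Q\notin Z}\tau(Q)=y(V\setminus Z)\le\varepsilon\,\mathrm{OPT}. \tag{2}$$
For each part $S$ of $Z$, let $\hat S$ be the union of the clusters with $z_Q\in S$. These sets have bounded diameter and pairwise distance greater than $2r$. In particular, the sets $N_r[\hat S]$ are disjoint.

For a covering instance, return the union of optimal solutions for all sets $\hat S$ and for all clusters with $z_Q\notin Z$. The former cost at most $\sum_S w(X^*\cap I(N_r[\hat S]))\le\mathrm{OPT}$. The latter cost at most $\varepsilon\,\mathrm{OPT}$ by (2).

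For a packing instance, return the union of optimal solutions for the sets $\hat S$. No constraint sees two of them, so the union is feasible. Its weight is at least $\sum_Sw(X^*\cap I(\hat S))$. By (2) and $w(X^*\cap I(Q))\le\tau(Q)$, this is at least $(1-\varepsilon)\mathrm{OPT}$.

In the randomized case, (2) and the resulting bounds hold in expectation. ∎

### 8.2 Necessity

We use a problem in which nearby vertices must agree on a label that they cannot see. A related connection between local coordination and amenability appears in [19].

*Proof of Theorem 2.4(2).* We prove the contrapositive. Fix $\rho$ and $\varepsilon$, and suppose that a $T$-round algorithm achieves the factor $1-\varepsilon/2$ for $\rho$-local packing instances on $\mathscr C$. Let $G\in\mathscr C$ have $n$ vertices and weights $y$ with $y(V)>0$. Take an integer $q\ge2n^2/\varepsilon$ and independent uniform shifts $s_v\in\mathbb Z_q$.

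Vertex $v$ owns the items $(v,a)$ for $a\in\mathbb Z_q$, each of weight $y(v)$. Its constraint says that whenever $(v,a)$ and $(u,b)$ are chosen with $u\in N_\rho[v]$, then
$$a-b=s_v-s_u.$$
Taking $u=v$ shows that each vertex has at most one chosen item. The set $\{(v,s_v):v\in V\}$ is feasible, so $\mathrm{OPT}=y(V)$. The input of $v$ depends only on differences of shifts in $N_\rho[v]$.

Let $Z$ be the set of vertices that output an item $(v,a_v)$, and give $v\in Z$ the label $\ell(v)=a_v-s_v$. By feasibility, vertices of $Z$ with different labels have distance greater than $\rho$.

Put $D=2(T+\rho)$ and suppose $\operatorname{dist}(u,v)>D$. Add a common value $t$ to all shifts in $N_{T+\rho}[v]$, keeping the random bits of the algorithm fixed. This preserves the distribution of the shifts and the outputs of both $u$ and $v$. It preserves $\ell(u)$ and changes $\ell(v)$ by $-t$. Averaging over $t$, the probability that $u,v\in Z$ and $\ell(u)=\ell(v)$ is at most $1/q$.

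Thus, except with probability $n^2/q\le\varepsilon/2$, the label classes show that $Z$ is $(\rho,D)$-scattered. Since $\mathbb E[y(Z)]\ge(1-\varepsilon/2)y(V)$ and $y(Z)\le y(V)$, some outcome is scattered and has weight at least $(1-\varepsilon)y(V)$. ∎

### 8.3 Classes excluding a minor

The weak $\rho$-coloring numbers of $K_t$-minor-free graphs are $O_t(\rho^{t-1})$ [17]. The following application of standard ball growing therefore completes the proof of Theorem 2.4.

**Lemma 8.2.** *If $\log\operatorname{wcol}_\rho(\mathscr C)=o(\rho)$, then $\mathscr C$ has the metric sparsification property.*

*Proof.* Given $\rho$ and $\varepsilon$, choose $L$ with $c:=\operatorname{wcol}_{2L\rho}(\mathscr C)<(1+\varepsilon)^L$. Let $G\in\mathscr C$, with an order witnessing this bound, and let $y$ be a nonzero weighting. By Lemma 3.1,
$$\sum_m y\bigl(N_{L\rho}[V_{L\rho}(m)]\bigr)\le c\,y(V).$$
So some $A=V_{L\rho}(m)$ has $y(A)>0$ and $y(N_{L\rho}[A])\le c\,y(A)$. Consequently, for some $k<L$, the set $S=N_{k\rho}[A]$ satisfies
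$$y(N_\rho[S])\le(1+\varepsilon)y(S).$$
It has positive weight and, again by Lemma 3.1, diameter at most $4L\rho$.

Start with $U=V$. While $y(U)>0$, apply this observation to the restriction of $y$ to $U$, take $S\cap U$ as a part, and remove $N_\rho[S]$ from $U$. The parts form a $(\rho,4L\rho)$-scattered set of weight at least $y(V)/(1+\varepsilon)\ge(1-\varepsilon)y(V)$. ∎

## 9. Conclusion

We extended the method of domination sequences from choosing dominators to grouping constraints. On classes of bounded expansion, this gives a constant factor approximation in $4r+1$ rounds for every local covering problem. It also gives neighborhood covers of bounded average overlap, although covers of bounded maximum overlap need logarithmic time. For these classes, the metric sparsification property determines exactly when all local covering and packing problems have constant-round randomized approximation schemes.

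Several questions remain. Our factor $c^h$ is doubly exponential in $c$, and we do not know whether a polynomial factor is possible in $O(r)$ rounds. Our algorithms use large messages, and it would be useful to identify the constraints for which short messages suffice. Finally, we do not know whether every class of polynomial expansion has the metric sparsification property.

## References

[1] S. A. Amiri, P. Ossona de Mendez, R. Rabinovich, S. Siebertz. Distributed domination on graph classes of bounded expansion. SPAA 2018.

[2] S. Amiri, S. Siebertz. Almost optimal constant-round approximation of dominating set in graph classes with excluded minors. arXiv:2610.09618, 2026.

[3] S. Amiri, S. Siebertz, W. Wawrzyniak. Paying for fractional error: Tight constant-round approximation of covering problems with short broadcasts. arXiv:2611.02057, 2026.

[4] S. A. Amiri, B. Wiederhake. Distributed distance-$r$ dominating set on sparse high-girth graphs. arXiv:1910.02794, 2019.

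[5] M. Bonamy, A. Das, C. Gavoille, T. Picavet, J. Suomela, A. Wesolek. Meta-theorems for cuttable distributed problems. arXiv:2605.19157, 2026.

[6] Y.-J. Chang, Z. Li. The complexity of distributed approximation of packing and covering integer linear programs. PODC 2023.

[7] X. Chen, R. Tessera, X. Wang, G. Yu. Metric sparsification and operator norm localization. Adv. Math. 218, 2008.

[8] A. Czygrinow, M. Hańćkowiak, W. Wawrzyniak. Fast distributed approximations in planar graphs. DISC 2008.

[9] A. Czygrinow, M. Hańćkowiak, W. Wawrzyniak, M. Witkowski. Distributed approximation algorithms for the minimum dominating set in $K_h$-minor-free graphs. ISAAC 2018.

[10] A. Czygrinow, M. Hańćkowiak, M. Witkowski. Distributed distance domination in graphs with no $K_{2,t}$-minor. arXiv:2203.03229, 2022.

[11] M. Dory, M. Ghaffari, S. Ilchi. Near-optimal distributed dominating set in bounded arboricity graphs. PODC 2022.

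[12] P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. Wiss. Z. Univ. Halle-Wittenberg Math.-Natur. Reihe 12, 1963.

[13] G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.

[14] P. Frankl. An extremal problem for two families of sets. European J. Combin. 3, 1982.

[15] M. Ghaffari, F. Kuhn, Y. Maus. On the complexity of local distributed graph problems. STOC 2017.

[16] M. Grohe, S. Kreutzer, S. Siebertz. Deciding first-order properties of nowhere dense graphs. J. ACM 64, 2017.

[17] J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. European J. Combin. 66, 2017.

[18] O. Heydt, S. Kublenz, P. Ossona de Mendez, S. Siebertz, A. Vigny. Distributed domination on sparse graph classes. arXiv:2207.02669, 2022; European J. Combin., 2025.

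[19] T. Hutchcroft, O. Rospuskova, O. Tamuz. Local coordination and the geometry of social networks. Preprint.

[20] K. Kawarabayashi, G. Schwartzman. Adapting local sequential algorithms to the distributed setting. DISC 2018.

[21] F. Kuhn, T. Moscibroda, R. Wattenhofer. Local computation: Lower and upper bounds. J. ACM 63, 2016.

[22] C. Lenzen, Y.-A. Pignolet, R. Wattenhofer. Distributed minimum dominating set approximations in restricted families of graphs. Distributed Comput. 26, 2013.

[23] C. Lenzen, R. Wattenhofer. Leveraging Linial's locality limit. DISC 2008.

[24] N. Linial. Locality in distributed graph algorithms. SIAM J. Comput. 21, 1992.

[25] J. Nešetřil, P. Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. European J. Combin. 29, 2008.

[26] T. Picavet. Almost tight distributed approximation for domination in sparse graph classes. arXiv:2610.31203, 2026.

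[27] V. Rozhoň, M. Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. STOC 2020.

[28] W. Wawrzyniak. Near-optimal distributed domination in planar graphs. arXiv:2609.32736, 2026.

[29] X. Zhu. Colouring graphs with bounded generalized colouring number. Discrete Math. 309, 2009.
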